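\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{On uniform hypergraphs of girth seven and of even girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fq}{\F_q}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Generalized octagons give $r$-uniform hypergraphs on $n$ vertices with $n^{11/9-o(1)}$ edges and girth at least seven.
For every $r$, explicit hypergraphs of girth at least seven with $\Omega(n^{37/30})$ edges are constructed here.
Their cycles correspond to polygons in a finite affine plane, and the short polygons are excluded in three steps:
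(i) quadratic conditions bound the dimension of a polygon over the prime field,
(ii) a cubic condition makes it homothetic to a polygon over a bounded subfield,
(iii) a sum of norms rules out what is left.
The first step also improves the exponent of the probabilistic lower bound for every even girth at least ten.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have size $r$.
A \emph{closed walk} of length $\ell\ge2$ is a cyclic sequence $e_1,v_1,\ldots,e_\ell,v_\ell$ of edges and vertices such that
\[
v_i\in e_i\cap e_{i+1},\qquad e_i\ne e_{i+1},\qquad v_{i-1}\ne v_i
\]
for every $i$ modulo $\ell$.
It is a \emph{(Berge) cycle} if its edges are distinct and its vertices are distinct.
The \emph{girth} is the least length of a cycle.
Let $\ex_r(n,g)$ be the largest number of edges in an $r$-graph on $n$ vertices with no cycle of length at most $g$.
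Throughout, $r$ and $g$ are fixed and implied constants may depend on them.

Counting paths gives $\ex_r(n,g)=O(n^{1+1/\lfloor g/2\rfloor})$, and it is conjectured that this exponent is the true one, see \cite{Ve2016,SpVe2022}.
This holds for $g=3$ \cite{RuSz1978,ErFrRo1986}.
For $g=4$ it was proved in \cite{LaVe2003} when $r=3$; for larger $r$ see \cite{TiVe2015}, where the result is attributed to Ruzsa.
For $g\ge5$ and $r\ge3$ the conjecture is open.
The general lower bound
\begin{equation}\label{e:prob}
\ex_r(n,g)=\Omega\bigl(n^{1+1/(g-1)}\bigr)
\end{equation}
comes from the deletion method \cite{BrErSo1973}, and was improved by a power of $\log n$ in \cite{ShTa2020}.
Larger exponents have been obtained from generalized hexagons and octagons.

\begin{theorem}[\cite{Pa2025}]\label{t:polygons}
For every $r\ge2$, one has $\ex_r(n,5)\ge n^{11/8-o(1)}$ and $\ex_r(n,7)\ge n^{11/9-o(1)}$.
\end{theorem}

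For $r\ge3$, the best published exponents appear to be $11/9$ when $g=6$, inherited from $g=7$, and that of \eqref{e:prob} when $g\ge8$.
The value $g=6$ is the first one where sets of integers or vectors without short linear relations, such as those of \cite{YeDu2004,Ye2026}, no longer give hypergraphs directly.
The reason is that a bipartite Cayley graph of an abelian group, of degree at least three, has a cycle of length at most six.

The results of this paper are that, for every $r\ge2$,
\begin{align}
\ex_r(n,6)&=\Omega\bigl(n^{37/30}\bigr),\label{e:main}\\
\ex_r(n,g)&=\Omega\bigl(n^{1+2/(2g-3)}\bigr)\quad\mbox{for odd $g\ge9$}.\label{e:even}
\end{align}
For instance, the exponent for girth ten rises from $9/8$ to $17/15$.
Both bounds fall short of the conjectured exponents, which is $4/3$ in the case of \eqref{e:main}.

In Section \ref{s:polygons} a family of $r$-graphs is defined whose closed walks project to plane polygons.
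Like the graphs of \cite{We1991,LaUs1995}, these hypergraphs are given by a system of equations.

Section \ref{s:rank} bounds the dimension of a polygon over the prime field (Proposition \ref{p:rank}).
The argument uses the linear independence of Galois conjugate vectors, and is the one behind the rank distance codes of alternating and symmetric forms in \cite{DeGo1975,Sc2015}.

In Section \ref{s:cubic} a cubic condition is added, and the polygons of length at most six that survive are described (Theorem \ref{t:structure}).
They are removed in Section \ref{s:seven}, which gives \eqref{e:main} (Theorem \ref{t:seven}).
The plan of forcing a configuration onto a line over a subfield and then excluding it with a norm goes back to \cite{Du1995,YeDu2004}.
The set with few collinear points used here is of the kind constructed in \cite{FuTa2024}.

Section \ref{s:even} derives \eqref{e:even} from Proposition \ref{p:rank} by means of a random covering (Theorem \ref{t:even}).

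\section{Closed walks and polygons}\label{s:polygons}

Let $p\ge5$ be a prime, $q=p^m$, and let $\Sigma$ be a set of $r\ge2$ elements of $\Fp$, called \emph{slopes}.

\begin{definition}
Let $F$ be a field containing $\Fp$.
A \emph{closed path} of length $\ell$ over $F$ is a cyclic sequence of points $P_i=(x_i,y_i)\in F^2$, its \emph{corners}, together with slopes $b_i\in\Sigma$, $i=1,\ldots,\ell$, such that
\[
b_{i-1}\ne b_i\qquad\mbox{and}\qquad P_{i+1}-P_i=t_i(1,b_i),\quad t_i\in F,
\]
for all $i$.
It is a \emph{polygon} if no $t_i$ is zero.
\end{definition}

Three consecutive corners of a polygon are never collinear.
Hence $\ell\ge3$, and $P_i$ is different from $P_{i+1}$ and $P_{i+2}$.

\begin{definition}
Let $S\subseteq\Fq^2$, let $Z$ be a finite abelian group, and let $\Phi_a\colon\Fq^2\to Z$, $a\in\Sigma$, be any maps.
The $r$-graph $\cH(S,\Phi)$ has vertex set $\Sigma\times\Fq\times Z$.
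For every $P=(x,y)\in S$ and $z\in Z$ it has the edge
\[
e(P,z)=\{(a,\;y-ax,\;z-\Phi_a(P))\mid a\in\Sigma\}.
\]
\end{definition}

Two vertices of $e(P,z)$ determine $P$ and then $z$.
So $\cH(S,\Phi)$ has $rq|Z|$ vertices and $|S||Z|$ edges.

\begin{proposition}\label{p:walk}
Let $e_i=e(P_i,z_i)$ and $v_i$ be the edges and vertices of a closed walk of $\cH(S,\Phi)$, and let $b_i$ be the first coordinate of $v_i$.
Then the $P_i$ and the $b_i$ form a polygon with corners in $S$, and
\begin{equation}\label{e:closing}
\sum_i\bigl(\Phi_{b_i}(P_{i+1})-\Phi_{b_i}(P_i)\bigr)=0.
\end{equation}
The walk is determined by $e_1$ and the sequences $(b_i)$ and $(t_i)$.
\end{proposition}
\begin{proof}
As $v_{i-1}$ and $v_i$ are distinct vertices of $e_i$, their first coordinates differ.
From $v_i\in e_i\cap e_{i+1}$ one gets
\[
P_{i+1}-P_i=t_i(1,b_i),\qquad z_{i+1}-z_i=\Phi_{b_i}(P_{i+1})-\Phi_{b_i}(P_i)
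\]
for some $t_i\in\Fq$, and $t_i=0$ would give $e_{i+1}=e_i$.
These equations determine the walk step by step, and summing the second one over $i$ gives \eqref{e:closing}.
\end{proof}

For a closed path over $F$ put
\[
c_i=b_{i-1}-b_i\in\Fp^*,\qquad \Delta=\sum_ic_ix_i^2.
\]
The element $\Delta$ plays the role of twice the signed area.
For any map $f$ from $F$ to an $\Fp$-vector space,
\begin{equation}\label{e:parts}
\sum_ib_i\bigl(f(x_{i+1})-f(x_i)\bigr)=\sum_ic_if(x_i).
\end{equation}
For $\theta\in F\setminus\Sigma$ let $u_\theta(x,y)=y-\theta x$.
When $\theta$ is understood, write
\[
u_i=u_\theta(P_i),\qquad
w_i=\frac1{b_{i-1}-\theta}-\frac1{b_i-\theta}=\frac{b_i-b_{i-1}}{(b_{i-1}-\theta)(b_i-\theta)}\ne0.
\]
Note that $u_{i+1}-u_i=t_i(b_i-\theta)$.
The \emph{moments} of the path are
\begin{equation}\label{e:moments}
M_j(\theta)=\sum_iw_iu_i^j=\sum_i\frac{u_{i+1}^j-u_i^j}{b_i-\theta},\qquad j\ge0.
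\end{equation}

\begin{proposition}\label{p:moments}
The following statements hold for every closed path.
\begin{enumerate}[(i)]
\item $\sum_ic_i=\sum_ic_ix_i=0$. In particular $\Delta$ is invariant under translations.
\item $M_0(\theta)=M_1(\theta)=0$, $M_2(\theta)=-\Delta$, and
$M_3(\theta)=\sum_it_i(u_i^2+u_iu_{i+1}+u_{i+1}^2)$.
\item If $\Delta=0$, then $M_3(\theta)$ is invariant under translations.
\item If $\ell=3$, then $\Delta=(b_2-b_1)t_1t_2$ and $M_3(\theta)=-\Delta(u_1+u_2+u_3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since the path is closed, $\sum_it_i=\sum_ib_it_i=0$.
Together with \eqref{e:parts} and \eqref{e:moments}, this gives (i) and the values of $M_0$, $M_1$ and $M_3$.
Next, $\sum_it_i(x_i+x_{i+1})=\sum_i(x_{i+1}^2-x_i^2)=0$, so $M_2(\theta)=\sum_it_i(y_i+y_{i+1})$.
Also $\Delta=\sum_ib_it_i(x_i+x_{i+1})$ by \eqref{e:parts}.
Therefore
\[
M_2(\theta)+\Delta=2\sum_i(x_{i+1}y_{i+1}-x_iy_i)=0.
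\]
Statement (iii) follows from (ii) by the binomial theorem.

For (iv) assume $x_1=0$, so that
$\Delta=b_1t_1^2+b_2t_2(2t_1+t_2)-b_3(t_1+t_2)^2$.
Substituting $b_3(t_1+t_2)=b_1t_1+b_2t_2$ gives the first formula.
For the second, with no assumption on $x_1$, expand
$\sum_iw_i(u_i-u_1)(u_i-u_2)(u_i-u_3)=0$ and use (ii).
\end{proof}

\section{The rank of a polygon}\label{s:rank}

\begin{definition}
The \emph{rank} $\rho$ of a polygon over $\Fq$ is the dimension of the $\Fp$-subspace of $\Fq$ spanned by $t_1,\ldots,t_\ell$.
\end{definition}

The relations $\sum_it_i=\sum_ib_it_i=0$ are independent, so $1\le\rho\le\ell-2$.
Given a basis $\eps_1,\ldots,\eps_\rho$ of this subspace, there is a unique way to write
\begin{equation}\label{e:components}
P_i=P_1+\sum_{\alpha=1}^\rho\eps_\alpha R_{i\alpha},\qquad R_{i\alpha}\in\Fp^2.
\end{equation}
For each $\alpha$, the points $R_{1\alpha},\ldots,R_{\ell\alpha}$ form a closed path over $\Fp$ with the same slopes $b_i$.
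These paths are the \emph{components} of the polygon.
Denote the first coordinate of $R_{i\alpha}$ by $\xi_{i\alpha}$.

Let $g\ge4$, and suppose that $m>g$ and that $m-g$ is odd.
Define
\[
Q_g(x)=\bigl(x^{1+p^j}\bigr)_{j\in J},\qquad J=\{j\in\mathbb Z\mid m-g+3\le2j\le m\}.
\]
If $g$ is even, then $|J|=(g-2)/2$.
If $g$ is odd, then $|J|=(g-1)/2$, and the coordinate with $j=m/2$ lies in $\F_{\sqrt q}$.
In both cases $Q_g$ maps $\Fq$ into an $\Fp$-vector space $Z_g$ with
\begin{equation}\label{e:size}
|Z_g|=q^{(g-2)/2}.
\end{equation}

\begin{proposition}\label{p:rank}
Suppose that a polygon over $\Fq$ of length $\ell\le g$ satisfies $\sum_ic_iQ_g(x_i)=0$.
Then
\begin{enumerate}[(i)]
\item $\Delta=0$ for every linear combination of its components, with coefficients in any extension of $\Fp$, and so also for the polygon itself;
\item $\rho\le\ell/2-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
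Let $B$ be the symmetric $\rho\times\rho$ matrix over $\Fp$ with entries $B_{\alpha\beta}=\sum_ic_i\xi_{i\alpha}\xi_{i\beta}$.
Let $\eps^{(j)}$ be the column vector with entries $\eps_1^{p^j},\ldots,\eps_\rho^{p^j}$.
By \eqref{e:components} and Proposition \ref{p:moments} (i),
\[
\sum_ic_ix_i^{1+p^j}=(\eps^{(j)})^TB\,\eps^{(0)}.
\]
This is zero for $j\in J$.
Raising to the power $p^{m-j}$ and using the symmetry of $B$ shows that it is also zero with $m-j$ in place of $j$.
Thus $(\eps^{(j)})^TB\,\eps^{(0)}=0$ for the $g-2$ consecutive integers $j$ with $|2j-m|\le g-3$.

The elements $\eps_1,\ldots,\eps_\rho$ are $\Fp$-linearly independent, so the Moore matrix with columns $\eps^{(0)},\ldots,\eps^{(\rho-1)}$ is non-singular \cite[Lemma 3.51]{LiNi}.
Hence any $\rho$ consecutive vectors $\eps^{(j)}$ form a basis of $\Fq^\rho$.
As $\rho\le g-2$, it follows that $B\,\eps^{(0)}=0$.
The entries of $B$ lie in $\Fp$, so $B=0$.
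This proves (i).

The vectors $(1,\ldots,1)$ and $(\xi_{1\alpha},\ldots,\xi_{\ell\alpha})$, $\alpha=1,\ldots,\rho$, are linearly independent in $\Fp^\ell$, because $\xi_{1\alpha}=0$ and the elements $x_i-x_1$ span a space of dimension $\rho$.
By Proposition \ref{p:moments} (i) and $B=0$, they span a totally isotropic subspace for the non-degenerate bilinear form $\sum_ic_iX_iY_i$.
Therefore $\rho+1\le\ell/2$.
\end{proof}

\section{Balanced polygons}\label{s:cubic}

For three distinct slopes $a,b,c$ put
\[
\mu(a,b,c)=\bigl(a+c-2b,\;2ac-b(a+c)\bigr).
\]
In a polygon of length three, $t_1(b_1-b_2)+t_3(b_3-b_2)=0$.
So $t_1=\lambda(b_3-b_2)$ and $t_3=-\lambda(b_1-b_2)$ for some $\lambda\ne0$, and
\begin{equation}\label{e:median}
(P_2-P_1)+(P_3-P_1)=t_1(1,b_1)-t_3(1,b_3)=\lambda\,\mu(b_1,b_2,b_3).
\end{equation}
In other words, $\mu$ gives the direction of a median.

\begin{lemma}\label{l:slopes}
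For every $r$ there are a prime $p\ge5$ and an $r$-subset $\Sigma$ of $\Fp$ such that $\mu(a,b,c)$ and $\mu(a',b',c')$ are linearly independent for any two triples of distinct slopes with $\{a,c\}\ne\{a',c'\}$.
\end{lemma}
\begin{proof}
First take the $r$ slopes to be indeterminates over $\mathbb Q$.
The fraction $(2ac-b(a+c))/(a+c-2b)$ is in lowest terms, since its numerator equals $-(a-c)^2/2$ at $b=(a+c)/2$.
Its denominator, even up to a scalar, determines $\{a,c\}$.
So the finitely many determinants in question are non-zero polynomials.
Choose $r$ distinct integers at which none of them vanishes, and reduce modulo a large prime.
\end{proof}

In this section and the next, $p$ and $\Sigma$ are as in Lemma \ref{l:slopes}, $m$ is an odd multiple of $405$, and $\theta$ is a fixed element of $\F_{p^3}\setminus\Fp$.
Note that $u_\theta$ is injective on $\Fp^2$.

\begin{definition}
A polygon over $\Fq$ is \emph{balanced} if its length is at most six, $\sum_ic_iQ_6(x_i)=0$ and $M_3(\theta)=0$.
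\end{definition}

By Proposition \ref{p:rank}, a balanced polygon has $\Delta=0$.
Moreover, either $\rho=1$ and $\ell\in\{4,5,6\}$, or $\rho=2$ and $\ell=6$.

\subsection{Number of corners}

\begin{proposition}\label{p:five}
No balanced polygon has length four or five.
\end{proposition}
\begin{proof}
Such a polygon has rank one.
Replace it by its only component, which is a polygon over $\Fp$.
This has $\Delta=0$, and $M_3(\theta)=0$ by Proposition \ref{p:moments} (iii) and homogeneity.

Now use an indeterminate $T$ in place of $\theta$.
By Proposition \ref{p:moments} (ii), $M_3(T)$ is a polynomial over $\Fp$ of degree at most two.
It vanishes at $\theta$, which has degree three, so it is zero.
Thus, in $\Fp(T)$,
\[
\sum_iw_iu_i^j=0,\qquad j=0,1,2,3.
\]
Since $\ell\le5$, the corners are distinct, and so are the $u_i=y_i-Tx_i$.
For $\ell=4$ the Vandermonde determinant gives $w_i=0$, which is false.

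For $\ell=5$ the solutions of this linear system are the multiples of the vector with entries $\prod_{j\ne i}(u_i-u_j)^{-1}$.
Hence $w_i\prod_{j\ne i}(u_i-u_j)$ does not depend on $i$.
On the other hand,
\[
w_i(u_i-u_{i-1})(u_i-u_{i+1})=c_it_{i-1}t_i\in\Fp^*.
\]
Put $D_i=u_{i+2}-u_i$.
Then the five products $D_{i-2}D_i$ agree up to factors in $\Fp^*$.
Comparing $D_{i-2}D_i$ with $D_iD_{i+2}$ shows that $D_{i+2}\in\Fp^*D_{i-2}$ for every $i$ modulo five.
So all the $D_i$ are proportional over $\Fp$, which means that the five diagonals are parallel.
The diagonals connect all the corners, so the corners are collinear, a contradiction.
\end{proof}

\begin{proposition}\label{p:six}
Every balanced polygon has six distinct corners.
\end{proposition}
\begin{proof}
The length is six by Proposition \ref{p:five}.
If two corners coincide, they are opposite, say $P_1=P_4$.
Then $P_1P_2P_3$ and $P_4P_5P_6$ are polygons of length three, because their corners are not collinear.
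Let $\Delta'$ and $\Delta''$ be their values of $\Delta$.
Both are non-zero by Proposition \ref{p:moments} (iv).
By \eqref{e:parts} and \eqref{e:moments}, $\Delta$ and $M_3(\theta)$ are sums over the sides.
So $\Delta''=-\Delta'$, and Proposition \ref{p:moments} (iv) turns $M_3(\theta)=0$ into
\begin{equation}\label{e:bowtie}
u_\theta(P_2+P_3-P_5-P_6)=0.
\end{equation}

Each of the two triangles has rank one.
Suppose that $\rho=2$, and take $\eps_1=t_1$, $\eps_2=t_4$.
The first component then runs through the first triangle, translated and scaled by $t_1^{-1}$, and stays at the origin afterwards.
Its value of $\Delta$ is $\Delta'/t_1^2\ne0$, against Proposition \ref{p:rank} (i).

Hence $\rho=1$, the vector in \eqref{e:bowtie} lies in $t_1\Fp^2$, and so it is zero:
\begin{equation}\label{e:equal}
(P_2-P_1)+(P_3-P_1)=(P_5-P_1)+(P_6-P_1).
\end{equation}
By \eqref{e:median} and Lemma \ref{l:slopes}, $\{b_1,b_3\}=\{b_4,b_6\}$.
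Since $b_3\ne b_4$, it follows that $b_4=b_1$ and $b_6=b_3$.
Decomposing \eqref{e:equal} along $(1,b_1)$ and $(1,b_3)$ gives $P_5=P_2$ and $P_6=P_3$.
Thus $\Delta''=\Delta'$ and $2\Delta'=0$, a contradiction.
\end{proof}

\subsection{Field of definition}

\begin{lemma}\label{l:cubic}
Given six distinct points of an affine plane over a field, not all on a line, some polynomial of degree three vanishes at exactly five of them.
\end{lemma}
\begin{proof}
If five of the points are collinear, let $O$ be the remaining one.
Otherwise let $O$ be any of the six.
Each line through $O$ contains at most three of the other points.
List these as $O_1,\ldots,O_5$ in such a way that points on the same line through $O$ are consecutive.
Then the lines $O_1O_4$ and $O_2O_5$ miss $O$.
Take the product of their equations and the equation of a line through $O_3$ missing $O$.
\end{proof}

\begin{theorem}\label{t:structure}
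The corners of a balanced polygon have the form
\[
P_i=P_1+dR_i,\qquad i=1,\ldots,6,
\]
where $d\in\Fq^*$ and $R_1,\ldots,R_6$ are distinct points of $\F_{p^9}^2$.
\end{theorem}
\begin{proof}
The corners are distinct by Proposition \ref{p:six}.
For $\rho=1$ the assertion is \eqref{e:components}, so let $\rho=2$.
Put $\alpha_i=u_\theta(R_{i1})$ and $\beta_i=u_\theta(R_{i2})$.
The six points $(\alpha_i,\beta_i)\in\F_{p^3}^2$ are distinct, because $u_\theta$ is injective on $\Fp^2$.
The difference of two consecutive ones is $b_i-\theta$ times the coordinate vector of $t_i$ in the basis $\eps_1,\eps_2$.
These differences span $\F_{p^3}^2$, so the points are not collinear.

Consider the binary forms
\[
G_j(X,Y)=\sum_iw_i(\alpha_iX+\beta_iY)^j\in\F_{p^3}[X,Y].
\]
They are the moments of the closed path with corners $XR_{i1}+YR_{i2}$.
By Propositions \ref{p:rank} (i) and \ref{p:moments} (ii), $G_0=G_1=G_2=0$.
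Suppose that $G_3=0$ as well.
Since $p\ge5$, comparing coefficients gives $\sum_iw_if(\alpha_i,\beta_i)=0$ for every polynomial $f$ of degree at most three.
As no $w_i$ is zero, this contradicts Lemma \ref{l:cubic}.

So $G_3$ is a non-zero cubic form.
By Proposition \ref{p:moments} (iii), $G_3(\eps_1,\eps_2)=M_3(\theta)=0$.
Thus $\eps_1/\eps_2$ has degree at most three over $\F_{p^3}$.
This degree divides the odd number $m/3$, whence $\eps_1/\eps_2\in\F_{p^9}$.
Take $d=\eps_2$ and $R_i=(\eps_1/\eps_2)R_{i1}+R_{i2}$.
\end{proof}

\section{Hypergraphs of girth seven}\label{s:seven}

Let $L$ be the subfield of $\Fq$ with $[\Fq:L]=15$.
Since $405\mid m$, it contains $\F_{p^{27}}$.
The next lemma is a case of the bound for line evasive sets in \cite{FuTa2024}; a proof is short enough to be given here.

\begin{lemma}\label{l:evasive}
There is a set $A\subset\Fq$ of size $q^{14/15}$ which has at most five points on every line $z+dL$, $z\in\Fq$, $d\in\Fq^*$.
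\end{lemma}
\begin{proof}
Let $L_j$ be the extension of $L$ of degree $j$, and $N_j\colon L_j\to L$ the norm.
Identify $\Fq$ with $L_1\oplus\cdots\oplus L_5$ as an $L$-vector space, and let
\[
A=\{(z_1,\ldots,z_5)\mid N_1(z_1)+\cdots+N_5(z_5)=0\}.
\]
Since $N_1(z_1)=z_1$, the size of $A$ is $|L|^{14}$.
Let $k$ be the largest index such that $d_k\ne0$.
For $\tau\in L$, the sum $\sum_jN_j(z_j+\tau d_j)$ is given by a polynomial in $\tau$ of degree $k$, with leading coefficient $N_k(d_k)\ne0$.
So it has at most five zeros.
\end{proof}

Fix $\eta\in\F_{p^{27}}\setminus\F_{p^9}$, and define
\begin{equation}\label{e:data}
S=\{P\in\Fq^2\mid u_\eta(P)\in A\},\qquad
\Phi_a(x,y)=\left(a\,Q_6(x),\;\frac{(y-\theta x)^3}{a-\theta}\right)\in\Fq^3.
\end{equation}

\begin{theorem}\label{t:seven}
The $r$-graph $\cH(S,\Phi)$ given by \eqref{e:data} has $rq^4$ vertices, $q^{74/15}$ edges, and girth at least seven.
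Consequently $\ex_r(n,6)=\Omega(n^{37/30})$ for every $r\ge2$.
\end{theorem}
\begin{proof}
Here $|Z|=q^3$ and $|S|=q|A|=q^{29/15}$, which gives the two counts.

Suppose that there is a closed walk of length at most six.
By Proposition \ref{p:walk} it yields a polygon with corners in $S$ that satisfies \eqref{e:closing}.
In view of \eqref{e:parts} and \eqref{e:moments}, this equation says that the polygon is balanced.
With the notation of Theorem \ref{t:structure},
\[
u_\eta(P_i)=u_\eta(P_1)+d\,u_\eta(R_i),\qquad i=1,\ldots,6.
\]
The map $u_\eta$ is injective on $\F_{p^9}^2$ and sends it into $L$.
Thus $A$ has six points on the line $u_\eta(P_1)+dL$, contrary to Lemma \ref{l:evasive}.

The prime $p$ depends only on $r$, and consecutive admissible values of $q$ have ratio $p^{810}$.
For large $n$, take the largest admissible $q$ with $rq^4\le n$ and add isolated vertices.
The number of edges is $(q^4)^{37/30}=\Omega(n^{37/30})$.
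\end{proof}

\begin{remark}
The restriction to $S$ is used only against the polygons of Theorem \ref{t:structure}.
Excluding them at no cost would raise the exponent to $5/4$, so this construction cannot reach the conjectured value $4/3$.
\end{remark}

\section{Hypergraphs of even girth}\label{s:even}

When $g$ is odd, the bound in Proposition \ref{p:rank} (ii) can be rounded down.
This saving is enough to beat \eqref{e:prob} with a random covering in the sense of \cite{AmLi2002}.

\begin{theorem}\label{t:even}
Let $r\ge2$, and let $g\ge9$ be odd.
Then $\ex_r(n,g)=\Omega(n^{1+2/(2g-3)})$.
\end{theorem}
\begin{proof}
Fix a prime $p\ge\max\{r,5\}$ and any $r$-subset $\Sigma$ of $\Fp$, and let $m>g$ be even.
Take $\cH=\cH(\Fq^2,\Phi)$ with $\Phi_a(x,y)=a\,Q_g(x)$.
By \eqref{e:size}, $\cH$ has $rq^{g/2}$ vertices and $h=q^{g/2+1}$ edges.

Put $s=(g-3)/2$.
By Propositions \ref{p:walk} and \ref{p:rank}, the polygon of a closed walk of length $\ell\le g$ has rank at most $s$.
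At most $q^sp^{s\ell}$ sequences $(t_1,\ldots,t_\ell)$ span an $\Fp$-space of dimension at most $s$.
Hence $\cH$ has at most $Chq^s$ closed walks of length at most $g$, counted with a marked first edge, where $C$ is an integer independent of $m$.

Let $N=2Cq^s+g$.
For every edge $e$ of $\cH$ and every $v\in e$, choose a permutation $\pi_{e,v}$ of $\{1,\ldots,N\}$, uniformly and independently.
Let $\cH'$ have the vertices $(v,j)$ and the edges
\[
e^j=\{(v,\pi_{e,v}(j))\mid v\in e\},\qquad j=1,\ldots,N.
\]
Distinct edges over the same $e$ are disjoint, and distinct vertices of $e^j$ lie over distinct vertices of $e$.
So every cycle of $\cH'$ lies over a closed walk of $\cH$ of the same length.

Fix a closed walk $e_1,v_1,\ldots,e_\ell,v_\ell$ of $\cH$ with $\ell\le g$, and an index $j$.
Follow the lift of the walk from $e_1^j$, revealing the values of the permutations as they are needed, until the last vertex $(v_\ell,k)$ is reached.
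If this vertex has been visited before, the lift is not a cycle.
Otherwise, since $e_\ell\ne e_1$, the value $\pi_{e_1,v_\ell}^{-1}(k)$ has not been revealed.
It is then uniform on a set of at least $N-g$ indices, and the lift closes only if it equals $j$.
Therefore the expected number of cycles of length at most $g$ in $\cH'$ is at most
\[
\frac{Chq^s\,N}{N-g}=\frac{hN}2.
\]

Choose permutations for which this number is not exceeded, and delete one edge from each such cycle.
The resulting $r$-graph has girth greater than $g$.
It has $rq^{g/2}N=\Theta(q^{g-3/2})$ vertices and at least $hN/2=\Theta(q^{g-1/2})$ edges.
Consecutive admissible values of $q$ have ratio $p^2$, so adding isolated vertices gives the bound for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmLi2002}
A.~Amit and N.~Linial, Random graph coverings I: General theory and graph connectivity, \emph{Combinatorica} 22 (2002), 1--18.

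\bibitem{BrErSo1973}
W.~G.~Brown, P.~Erd\H{o}s and V.~T.~S\'os, Some extremal problems on $r$-graphs, in: \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{DeGo1975}
P.~Delsarte and J.-M.~Goethals, Alternating bilinear forms over $GF(q)$, \emph{J. Combin. Theory Ser. A} 19 (1975), 26--50.

\bibitem{Du1995}
I.~Dumer, Nonbinary double-error-correcting codes designed by means of algebraic varieties, \emph{IEEE Trans. Inform. Theory} 41 (1995), 1657--1666.

\bibitem{ErFrRo1986}
P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{FuTa2024}
J.~F\"uhrer and V.~Taranchuk, Large line-free sets and their applications, preprint.

\bibitem{LaUs1995}
F.~Lazebnik and V.~A.~Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, \emph{Discrete Appl. Math.} 60 (1995), 275--284.

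\bibitem{LaVe2003}
F.~Lazebnik and J.~Verstra\"ete, On hypergraphs of girth five, \emph{Electron. J. Combin.} 10 (2003), R25.

\bibitem{LiNi}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Pa2025}
N.~Parvatov, Uniform hypergraphs of girth 6 and 8 from generalized polygons, preprint.

\bibitem{RuSz1978}
I.~Z.~Ruzsa and E.~Szemer\'edi, Triple systems with no six points carrying three triangles, in: \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Sc2015}
K.-U.~Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.

\bibitem{ShTa2020}
C.~Shangguan and I.~Tamo, Sparse hypergraphs with applications to coding theory, \emph{SIAM J. Discrete Math.} 34 (2020), 1493--1504.

\bibitem{SpVe2022}
S.~Spiro and J.~Verstra\"ete, Counting hypergraphs with large girth, \emph{J. Graph Theory} 100 (2022), 543--558.

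\bibitem{TiVe2015}
C.~Timmons and J.~Verstra\"ete, A counterexample to sparse removal, \emph{European J. Combin.} 44 (2015), 77--86.

\bibitem{Ve2016}
J.~Verstra\"ete, Extremal problems for cycles in graphs, in: \emph{Recent Trends in Combinatorics}, Springer, 2016, 83--116.

\bibitem{We1991}
R.~Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s, \emph{J. Combin. Theory Ser. B} 52 (1991), 113--116.

\bibitem{Ye2026}
S.~Yekhanin, Nonlinear fixed-distance codes via real lifts of moment configurations, arXiv:2610.19960.

\bibitem{YeDu2004}
S.~Yekhanin and I.~Dumer, Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2357--2362.

\end{thebibliography}

\end{document}
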